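# All-Order Cancellation of Infrared Divergences in Renormalized $e^+e^-\to$ Parton Amplitudes in Light Front Coherent State Formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $e^+e^-$ annihilation into any number of massless quarks and gluons in Light Front Quantum Chromodynamics (LFQCD). We construct a unitary, process-independent coherent state operator from a coupling that decays exponentially in light-front time. The construction respects gauge invariance and needs only the usual counterterms. With the singularities at $k^+=0$ defined by covariant dimensional regularization, we prove that the renormalized amplitude in this basis is finite in four dimensions at every order. It is also analytic when final partons are collinear. No ultraviolet or small-$k^+$ cutoff remains, and no factorization theorem is assumed.

**Keywords:** Infrared Divergences, Coherent State Formalism, Light Front QCD, Renormalization

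## I. Introduction

Scattering amplitudes between Fock states diverge when a theory contains massless gauge bosons. Bloch and Nordsieck [1], and later Kinoshita, Lee and Nauenberg [2], showed how these infrared (IR) divergences drop out of sufficiently inclusive probabilities. Chung [3] and Kulish and Faddeev [4] removed them from the amplitudes of massive QED by replacing Fock states with coherent states.

The method was extended to soft gluons at all orders in Refs. [5], and collinear singularities were studied in Refs. [6]. Forde and Signer [7] obtained finite amplitudes for $e^+e^-\to2$ jets at next-to-leading order. The most general construction is that of Hannesdottir and Schwartz [8], who take the asymptotic Hamiltonian from soft-collinear effective theory. There, all-order finiteness is inferred from factorization, and in dimensional regularization the asymptotic evolution needs a renormalization of its own. Recent developments include dressed Fock spaces for soft photons and gravitons [9] and an IR-safe S-matrix for $\mathcal N=4$ super Yang–Mills theory [10].

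On the light front, the formalism was introduced by Misra and applied to the QED self-energy at all orders by More and Misra [11]. In LFQCD, Bhamre and Misra treated $e^+e^-\to q\bar q$ at $\mathcal O(g^2)$ [12]. Bhamre, Gogia and Misra then treated $e^+e^-\to q\bar qg$ at $\mathcal O(g^3)$, pairing diagrams that have a vanishing energy denominator with coherent state diagrams of opposite sign [13]. They did not consider ultraviolet (UV) or spurious small-$k^+$ divergences, and they posed the extension to all orders as an open problem.

In this article we prove finiteness at all orders and all multiplicities, for the fully renormalized amplitude. The coherent states are chosen so that their net effect is to switch off the renormalized coupling at a fixed rate $\Delta$ in light-front time. This removes the ordinary soft and collinear singularities. Two problems remain: the switching might require new counterterms, and it does not cut off modes with $k^+\to0$. We show that no new counterterm arises and that those modes cancel by a Ward identity.

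Several ingredients are known. Exponential switching is due to Gell-Mann and Low [14]. Munier [15] developed it as a unitary form of light-cone perturbation theory, with one-loop applications to a scalar theory. Das, Michelson, Narayan and Trivedi [16] observed that an $x^+$-dependent coupling leaves the light-cone gauge kinetic term unchanged. Renormalization with local couplings was studied by Jack and Osborn [17]. The imaginary momentum shifts below resemble the $\delta$ regulator [18]. Our small-mass expansion adapts Smirnov's Euclidean theorem [19], and the decoupling of longitudinal gluons is familiar from factorization proofs [20].

Sec. II introduces the Hamiltonian and Sec. III the coherent states. Sec. IV defines and renormalizes the amplitude. Sec. V isolates its possible IR divergences, and Sec. VI proves that they cancel. Sec. VII gives a one-loop example, and Sec. VIII concludes. One lemma is proved in Appendix A.

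## II. LFQCD with a time-dependent coupling

### A. The Hamiltonian

We write $a\cdot b=a^+b^-+a^-b^+-\mathbf a_\perp\cdot\mathbf b_\perp$ and define the null vector $n$ by $n\cdot a=a^+$. Loops are computed in $d=4-2\epsilon$ dimensions. External states are four-dimensional and all quarks are massless. The action

$$S_{\rm inv}=\int d^dx\Big[-\frac{1}{4\hat g_B^2}F^a_{\mu\nu}F^{a\,\mu\nu}+\frac i2\bar\psi_B\gamma^\mu\overleftrightarrow D_\mu\psi_B\Big],\qquad D_\mu=\partial_\mu-iA_\mu, \tag{1}$$

is gauge invariant for any bare coupling function $\hat g_B(x)$.

Let $\hat g_B$ depend only on $x^+$, impose $A^+=0$ and put $A=\hat g_Ba_B$. The derivative of the coupling then occurs only in $(\partial_+\ln\hat g_B)\,a_B^i\partial_-a_B^i$, which is a total derivative in $x^-$ [16]. The free Hamiltonian $H_0$ and the Fock space are therefore unchanged. The interaction consists of the usual vertices $V_{1,2,3}$ and $W_{1,\dots,4}$ of Ref. [13], with coupling $\hat g_B(x^+)$.

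Ordinary QCD has the constant coupling $g_B=\mu^\epsilon gZ_g(g)$, with $g$ renormalized in the $\overline{\rm MS}$ scheme. Its interaction has an expansion $H_{\rm int}=\sum_{k\ge1}g^kH_k$, which includes the coupling counterterms. For fixed $\Delta>0$ we also consider

$$\hat g(x^+)=g\,e^{-\Delta x^+},\qquad \hat g_B=\mu^\epsilon\hat g\,Z_g(\hat g). \tag{2}$$

In the interaction picture this gives

$$H^\Delta_{\rm int}(x^+)=\sum_{k\ge1}g^ke^{-k\Delta x^+}H_k(x^+). \tag{3}$$

Note that the exponential multiplies the renormalized coupling, not the bare one.

### B. Infrared divergences and the point $k^+=0$

Light-front diagrams are singular where an energy denominator vanishes and where a longitudinal momentum vanishes. The rules are incomplete until a prescription at $k^+=0$ is given. We adopt the usual requirement that they reproduce the covariant, dimensionally regularized rules of the same gauge invariant action (see Refs. [21]).

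This is our only assumption about light-front quantization. It identifies the operator expression of Sec. III with the series of Sec. IV. The theorem of Sec. VI concerns that series, and its proof does not use the assumption.

## III. Construction of coherent states

Let $U(X)$ and $U_\Delta(X)$ be the evolution operators from $x^+=0$ to $x^+=X$ generated by $H_{\rm int}$ and $H^\Delta_{\rm int}$. We define

$$\Omega_\Delta(X)=U_\Delta(X)\,U(X)^\dagger,\qquad \langle f:{\rm coh}|=\langle f|\,\Omega_\Delta(X),\qquad X\to\infty . \tag{4}$$

The operator $\Omega_\Delta$ is unitary order by order and makes no reference to the hard process. Differentiating Eq. (4) shows that it is an asymptotic Møller operator:

$$\Omega_\Delta^\dagger(X)=T^+\exp\Big(-i\int_0^Xdx^+H_{\rm as}\Big),\qquad H_{\rm as}=H_{\rm int}-\Omega_\Delta^\dagger H^\Delta_{\rm int}\Omega_\Delta . \tag{5}$$

The asymptotic interaction $H_{\rm as}$ is Hermitian and vanishes at $x^+=0$. Its second term is exponentially damped at late times.

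At first order, with $\omega=P_f^--P_{f'}^-$,

$$\langle f|\Omega_\Delta|f'\rangle=\delta_{ff'}-g\,\frac{\langle f|H_1|f'\rangle}{\omega+i0}\,\Theta_\Delta(\omega)+\dots,\qquad \Theta_\Delta(\omega)=\frac{i\Delta}{\omega+i\Delta}. \tag{6}$$

This is the coherent state of Ref. [13], with the step function replaced by a smooth function that equals one at $\omega=0$ and vanishes for $|\omega|\gg\Delta$. Equation (5) fixes all higher orders.

At lowest order in the electromagnetic coupling, the transition amplitude is a leptonic factor times a matrix element of the quark current $J^\mu$. As in Ref. [8], time is measured from the hard vertex. The Fock amplitude is $\langle f|UJ^\mu(0)|0\rangle$, and the coherent state amplitude is

$$\mathcal A^\mu_f=\langle f:{\rm coh}|\,UJ^\mu(0)|0\rangle=\langle f|U_\Delta(\infty)J^\mu(0)|0\rangle . \tag{7}$$

The time integrations give

$$\mathcal A^\mu_f=\sum_{r\ge0}\sum_{k_1,\dots,k_r}\langle f|\,g^{k_1}H_{k_1}\frac1{P_f^--H_0+ik_1\Delta}\cdots g^{k_r}H_{k_r}\frac1{P_f^--H_0+i(k_1+\dots+k_r)\Delta}\,J^\mu(0)|0\rangle . \tag{8}$$

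No energy denominator in Eq. (8) can vanish. This does not yet prove finiteness, since the integrals still extend to $k^+=0$ and to infinite transverse momentum.

## IV. Transition amplitude in the coherent state basis

### A. Covariant rules

Put $A=\hat ga$, absorbing $\mu^\epsilon$ in $\hat g$, and define

$$\nabla_\mu=\partial_\mu+\partial_\mu\ln\hat g=\partial_\mu-\Delta n_\mu,\qquad \bar\nabla_\mu=\partial_\mu-\partial_\mu\ln\hat g=\partial_\mu+\Delta n_\mu .$$

We fix the gauge by adding $\mathsf s\,\Xi$ to the action. Here $\mathsf s$ is the BRST operator, with $\mathsf sa=\nabla c-i\hat g[a,c]$ and $\mathsf s\bar c=h$, and

$$\Xi=\int d^dx\;\bar c^{\,a}\big(\bar\nabla\cdot a^a+\tfrac12h^a\big).$$

Since $n^2=0$, we have $\bar\nabla\cdot\nabla=\Box$. Eliminating $h$ and integrating by parts gives

$$-\tfrac14(\nabla_\mu a_\nu-\nabla_\nu a_\mu)^2-\tfrac12(\bar\nabla\cdot a)^2-\bar c\,\bar\nabla\cdot\nabla c\;\simeq\;\tfrac12a_\mu\Box a^\mu-\bar c\,\Box c . \tag{9}$$

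All propagators are thus the ordinary massless ones of Feynman gauge.

Write $e^{-\Delta x^+}=e^{i\kappa\cdot x}$, where $\kappa=i\Delta n$. A vertex $v$ of order $g^{k_v}$ then emits the momentum $k_v\kappa$, in agreement with Eq. (8). If $\kappa$ is counted as a vector of dimension one, each vertex is a Lorentz covariant polynomial of the usual dimension.

We define $\mathcal A^\mu_f$ as the sum of connected diagrams with one current vertex $v_0$, at which any momentum may enter, and $N$ outgoing on-shell partons with $p_i^+>0$. Gluon polarizations obey $\varepsilon\cdot p=\varepsilon\cdot n=0$. Only the outermost free propagators are amputated. Self-energy insertions on the legs are off shell and are kept.

A *parton vertex* is a vertex other than $v_0$ that has an external leg. A *bridge* is a line whose removal disconnects a diagram. It is *idle* if there is no parton on the side away from $v_0$. Diagrams with an idle bridge are omitted; here they contain a gluon tadpole, which vanishes by colour conservation.

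Let $X$ be a set of vertices not containing $v_0$. Let $P_X$ be the total momentum of its partons and $k_X=\sum_{v\in X}k_v$. The momentum $Q_X=P_X+k_X\kappa$ flowing into $X$ satisfies

$$Q_X^2=P_X^2+2ik_X\Delta P_X^+ . \tag{10}$$

Hence $Q_X^2=0$ if $X$ has no parton. Otherwise ${\rm Re}\,Q_X^2\ge0$ and ${\rm Im}\,Q_X^2>0$.

### B. Renormalization

We use two standard properties of dimensional regularization [22].

**(R1)** If all lines have a mass $m>0$, minimal subtraction of the divergent one-particle irreducible subdiagrams gives a result holomorphic at $\epsilon=0$, for external momenta small compared with $m$. The counterterms are polynomials in the momenta and masses, of the degree given by power counting. At $m=0$ they renormalize the massless diagrams at non-exceptional Euclidean momenta.

**(R2)** The identities that follow from linear changes of field variables and from BRST invariance hold order by order, with scaleless integrals equal to zero.

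**Lemma 1.** *The $\overline{\rm MS}$ counterterms of the above rules are generated by*

$$S_R=S_{\rm inv}\big[A=\zeta a,\ \psi_B=Z_2^{1/2}\psi;\ \hat g_B\big]+\mathsf s\,\Xi,\qquad \mathsf sA=DC,\quad C=\zeta'c . \tag{11}$$

*The factors $\zeta/\hat g$, $\zeta'/\hat g$, $Z_2$ and $Z_g$ are the usual Feynman gauge constants with $g$ replaced by $\hat g(x^+)$. The renormalized current is the bare current built from $\psi_B$.*

*Proof.* Let $\hat g(x)$ first be an arbitrary perturbation of a constant, and treat all terms containing its derivatives as vertices. At generic Euclidean momenta there are no IR divergences. By (R1), the counterterms are local expressions of dimension four in the fields, $\hat g$, and derivatives of $\ln\hat g$. Substituting Eq. (2) in them gives the counterterms of our rules.

The usual induction on the loop order [23], based on (R2), shows that the renormalized action obeys the Slavnov–Taylor identity, the gauge condition and the antighost equation. The last two fix its dependence on $h$ and $\bar c$. It remains to solve the first, with coefficients that depend on $\hat g(x)$.

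Dimension and ghost number leave no room for a derivative of $\hat g$ in $\mathsf sc$ or $\mathsf s\psi$. Rescale $c$ to $C$ so that $\mathsf sC=iC^2$. Nilpotency then gives $\mathsf s\psi=iC\psi$ and fixes the commutator term in

$$\mathsf sa_\mu=u(\hat g)\,\partial_\mu C+v_\mu C-i[a_\mu,C].$$

The only new possibility is $v_\mu\propto\partial_\mu\hat g$. A direct calculation gives $\mathsf s^2a_\mu=-iv_\mu C^2$, so $v_\mu=0$. Thus $A=a/u$ transforms as a connection, and the rest of the action is gauge invariant.

The parity-even, field-dependent invariants of dimension four are the two terms of Eq. (1), multiplied by functions of $\hat g$, and $\partial_\mu\hat g\,\bar\psi\gamma^\mu\psi$. The last is excluded by charge conjugation. Coupling $J^\mu$ to an external abelian field and using its Ward identity fixes the current. Finally, all the coefficient functions are determined by taking $\hat g$ constant. ∎

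From now on $\mathcal A^\mu_f$ is computed with $S_R$, and counterterms are treated as ordinary vertices.

## V. Infrared structure of the diagrams

To expose the IR behaviour we temporarily replace every internal denominator $\ell^2$ by $\ell^2-m^2$, leaving the numerators unchanged. Gauge invariance of this massive theory will not be needed.

### A. Parametric representation

A diagram $G$ with $E\geq1$ lines and $L(G)$ loops has the form

$$I_G(m)=\int\prod_ed\alpha_e\;\mathcal U^{-d/2}\,\mathcal N\,e^{-\Phi-m^2\sum_e\alpha_e},\qquad \Phi=-\frac1{\mathcal U}\sum_TQ_T^2\prod_{e\notin T}\alpha_e . \tag{12}$$

Here $\mathcal U$ is the first Symanzik polynomial, and $\mathcal N$ is a polynomial divided by a power of $\mathcal U$. The sum runs over spanning two-forests $T$, and $Q_T$ flows into the tree that does not contain $v_0$.

By Eq. (10), there is an $\eta>0$ such that every nonzero $-Q_T^2$ has its argument in $[-\pi+\eta,-\pi/2]$. The $\alpha_e$ are integrated along a common ray with phase between $\pi/2-\eta$ and $\pi/2$, on which both terms of the exponent are damping. We suppress this phase.

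Consider the Hepp sector $\alpha_1\le\dots\le\alpha_E$, with $\alpha_j=\alpha_Et_j\cdots t_{E-1}$ and $0\le t_j\le1$. Let $H_j$ consist of the first $j$ lines. Let $j_*$ be the least $j$ for which $H_j$ joins $v_0$ to all parton vertices.

**Lemma 2.** *In this sector*

$$\mathcal U=\alpha_E^{L(G)}\prod_jt_j^{L(H_j)}\,u(t),\qquad \Phi=\alpha_{j_*}\,\varphi(t), \tag{13}$$

*where $u$ and $\varphi$ are analytic and have no zeros on the closed unit cube.*

*Proof.* The first formula is the standard one: the spanning tree obtained by selecting lines in increasing order supplies a monomial that divides all the others.

The nonzero coefficients of $\mathcal U\Phi$ lie in a sector of opening less than $\pi$, so they cannot cancel. Regard the $\alpha_e$ as resistances. By Kirchhoff's formula, $|\Phi|$ is bounded above and below by constant multiples of $\sum_vR(v_0,v)$, where $R$ is the effective resistance and $v$ runs over parton vertices.

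A path in $H_{j_*}$ gives $R(v_0,v)\le E\alpha_{j_*}$ for every such $v$. At least one $v$ is separated from $v_0$ by a cut whose lines all have $\alpha_e\ge\alpha_{j_*}$, and for it $R(v_0,v)\ge\alpha_{j_*}/E$. Thus the polynomial $\mathcal U\Phi$ is comparable to a monomial in $t$. It is therefore that monomial times a polynomial with no zeros on the closed cube. ∎

The lemma uses only $k_v>0$, so it also holds for non-integer $k_v$. Its hypothesis on the phases survives small complex changes of the momenta and of the $k_v$. The massless diagrams, which are meromorphic in $\epsilon$, are consequently analytic in these variables.

### B. Expansion at small mass

Call a subdiagram $H\subseteq G$ *admissible* if it is connected, contains $v_0$ and all parton vertices, and has no idle bridge of its own. The corresponding *soft diagram* $S=G/H$ is obtained by contracting $H$ to a point.

View $S$ as a network with resistances $\alpha_e$. Draw a current $k_v$ from each vertex outside $H$, and supply the total at the contracted vertex. If $z_e(\alpha)$ is the current in line $e$, write the momentum of that line as $\ell_e=z_e\kappa+\tilde\ell_e$. Then $\tilde\ell$ is a pure loop flow, and Kirchhoff's voltage law together with $\kappa^2=0$ gives

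$$\sum_{e\in S}\alpha_e\ell_e^2=\sum_{e\in S}\alpha_e\tilde\ell_e^{\,2}. \tag{14}$$

The contracted vertex is the only source, so it has the highest potential. The currents $z_1,\dots,z_M$ leaving $H$ along its $M$ soft legs are therefore non-negative. They are bounded by $\sum_vk_v$.

Define $I_{G,H}$ by Taylor expanding the integrand of $H$ in $m^2$ and the $\tilde\ell_e$, and then performing all integrations. The expansion is made at fixed $z_j\kappa$, because $\kappa$ is not small. Each resulting term is proportional to $m^{\nu-2\epsilon L(S)}$ with $\nu$ an even integer, and finitely many have $\nu\le0$. For $H=G$, the term with $\nu=0$ is the massless diagram.

**Lemma 3.** *For sufficiently small $\rho>0$, uniformly on the circle $|\epsilon|=\rho$,*

$$I_G(m)=\sum_{H\ \rm admissible}I_{G,H}\big|_{\nu\le0}+\mathcal O(m^{1/2})\qquad(m\to0). \tag{15}$$

The proof is given in Appendix A.

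### C. Power counting

Let $\mathcal H_{\mu_1\dots\mu_M}$ denote the massless hard diagram $H$ with $M$ soft gluon legs amputated. In the next lemma we also allow two-point vertices proportional to $m^2$, and include their factors of $m^2$ in $\nu$.

**Lemma 4.** *If $S$ is not empty, no term has $\nu<0$. In a term with $\nu=0$, all soft legs are gluons, $H$ contains no $m^2$ vertex, and the hard factor is a derivative, of some order $\geq0$ in the $z_j$, of*

$$n^{\mu_1}\cdots n^{\mu_M}\,\mathcal H_{\mu_1\dots\mu_M}(z_1\kappa,\dots,z_M\kappa).$$

*Proof.* Let the legs consist of $M_g$ gluons, $M_c$ ghosts or antighosts, and $M_q$ quarks or antiquarks. The soft diagram, including the propagators of these legs, has dimension $M_g+M_c+\frac32M_q$ at $d=4$.

Take a term with $j$ factors of $\tilde\ell$ and $k$ factors of $m^2$ from $H$, and $r$ factors of $\kappa$ from the numerator of $S$. By Eq. (14), the soft integrals have no scale other than $m$. Therefore

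$$\nu=M_g+M_c+\tfrac32M_q+j+2k-r . \tag{16}$$

After the Gaussian integration over $\tilde\ell$, the soft factor is built from $\kappa$, the metric and Dirac matrices. It has $M_g+j$ free vector indices and $M_q/2$ open fermion chains.

We have $\kappa^2=0$ and $(\gamma\cdot\kappa)^2=0$. If a chain contains $\gamma\cdot\kappa$ twice, anticommute the two factors together. Every surviving term has fewer Dirac matrices, so repeating this step terminates. At the end, each $\kappa$ either carries a free index or is the only $\gamma\cdot\kappa$ on its chain. Hence $r\le M_g+j+M_q/2$, and

$$\nu\ge M_c+M_q+2k . \tag{17}$$

If $\nu=0$, then $M_c=M_q=k=0$ and every free index is carried by $\kappa$. Each gluon index of $H$ is then contracted with $n$. Each momentum derivative acts along $\kappa$, and so is a derivative with respect to some $z_j$. ∎

The remaining divergences are thus at most logarithmic. They come from longitudinally polarized gluons moving along $n$, which are modes with $k^+\to0$.

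## VI. Amplitude-level cancellation of divergences

### A. Ward identity

**Lemma 5.** *For $M\ge1$, arbitrary colours of the soft legs and all $z_j\ge0$, at each order in $g$,*

$$\sum_{H\ \rm admissible}n^{\mu_1}\cdots n^{\mu_M}\,\mathcal H_{\mu_1\dots\mu_M}(z_1\kappa,\dots,z_M\kappa)=0 . \tag{18}$$

*Proof.* The sum is the coefficient of $\beta_1\cdots\beta_M$ in the massless amplitude computed with the action $S_R[a+b]$, where

$$b_\mu=n_\mu\,\beta(x^+),\qquad \beta(x^+)=\sum_j\beta_jT^{a_j}e^{-z_j\Delta x^+}.$$

This background has zero field strength and obeys $\bar\nabla\cdot b=0$. It therefore solves the equations of motion of $S_R$. We show that the amplitude does not depend on it.

Let $W(x^+)$ solve $\partial_+W=i\zeta\beta W$ with $W(\infty)=1$. Since $\zeta=\mathcal O(\hat g)$, each term of $W-1$ is a decaying exponential in $x^+$. Rotate the fields $a,\psi,c,\bar c,h$ by $W$, each in its own representation. This linear change of variables removes $b$ from $S_{\rm inv}$ and from the BRST transformations. It leaves the colour singlet current $J^\mu$ unchanged. The background survives only in the gauge fixing, where

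$$\Xi\to\Xi+\delta\Xi,\qquad \delta\Xi=\int d^dx\;\bar c^{\,a}\,\big[W^{-1}\partial_+W,\;n\cdot a\big]^a . \tag{19}$$

The amplitude is the residue of the connected Green function at $p_1^2=\dots=p_N^2=0$. By Eq. (10) and Lemma 2, only a free external propagator can produce such a pole. An external operator multiplied by a decaying exponential acts as a parton vertex with $k_v>0$, and is regular at $p_i^2=0$. The terms $(W-1)\phi_i$ generated by rotating the external fields $\phi_i$ therefore do not contribute.

It remains to remove $\delta\Xi$. For the gauge fixing $\Xi+\tau\,\delta\Xi$, BRST invariance gives

$$\frac{d}{d\tau}\langle J\phi_1\cdots\phi_N\rangle=i\,\langle(\mathsf s\,\delta\Xi)\,J\phi_1\cdots\phi_N\rangle=i\sum_{l=1}^N\pm\langle\delta\Xi\;J\phi_1\cdots(\mathsf s\phi_l)\cdots\phi_N\rangle . \tag{20}$$

With one exception, each term of $\mathsf s\phi_l$ carries a positive power of $\hat g$ and so has no pole at $p_l^2=0$. The exception is $\nabla_\mu c$ in $\mathsf sa_\mu$. In momentum space it is a combination of $p_{l\mu}$ and $n_\mu$, and the polarization vector annihilates it. The amplitude is thus independent of $\tau$ and equals its value at $b=0$.

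Omitting idle bridges does not affect these uses of (R2). The identities are derived by cancelling a propagator against a kinetic term, which contracts a line. Contracting an idle bridge leaves a piece that hangs from one vertex and receives only multiples of $\kappa$. Such a piece contains another idle bridge, or is scaleless, or is the linear vertex $\delta S_R/\delta a$ at $a=b$. In each case the contracted term is absent as well. ∎

### B. Finiteness to all orders

**Theorem.** *Let $\Delta>0$, and let $f$ consist of any number of massless quarks, antiquarks and gluons with $p_i^+>0$. At every order in $g$, the renormalized coherent state amplitude $\mathcal A^\mu_f$ has no pole at $\epsilon=0$. Its four-dimensional value is real-analytic in $(p_i^+,\mathbf p_{i\perp})$ throughout this domain, including configurations in which partons are collinear.*

*Proof.* Fix the order in $g$, and write $\mathcal A(\epsilon)$ for the amplitude at that order. Let $\mathcal R(m,\epsilon)$ be the corresponding sum of massive diagrams with all UV subtractions made. By (R1) and Lemma 1, its counterterms are those of $S_R$, together with gluon and ghost two-point vertices proportional to $m^2$.

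For large $m$, $\mathcal R$ is holomorphic at $\epsilon=0$ by (R1). By Lemma 2, $\Phi+m^2\sum_e\alpha_e$ has no zero at $\alpha_E=1$ on any closed sector when $m>0$. The Laurent coefficients of $\mathcal R$ are therefore analytic in $m$, and the pole at $\epsilon=0$ is absent for all $m>0$. Any other poles lie at fixed nonzero rational values of $\epsilon$. Choose $\rho$ small enough to exclude them and to apply Lemma 3.

Now expand every diagram using Eq. (15). The terms with $H=G$ add up to $\mathcal A(\epsilon)$. For the other terms, the sum over pairs $(G,H)$ is an independent sum over soft diagrams and admissible hard diagrams, joined along $M$ labelled legs with weight $1/M!$. This is Wick's theorem with each line designated hard or soft.

Fix the soft diagram and its parameters, and hence the $z_j\ge0$. By Lemma 4, the only terms with $\nu\le0$ multiply derivatives of the left side of Eq. (18). That expression is analytic in the $z_j$ and vanishes by Lemma 5, so its derivatives vanish too. Consequently

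$$\mathcal R(m,\epsilon)=\mathcal A(\epsilon)+\mathcal O(m^{1/2})\qquad\text{uniformly on }|\epsilon|=\rho . \tag{21}$$

For every integer $j\ge0$, it follows that

$$\oint_{|\epsilon|=\rho}d\epsilon\;\epsilon^j\mathcal A(\epsilon)=\lim_{m\to0}\oint_{|\epsilon|=\rho}d\epsilon\;\epsilon^j\,\mathcal R(m,\epsilon)=0 .$$

All pole coefficients of $\mathcal A$ therefore vanish.

Finally, $\mathcal A(0)$ is the average of $\mathcal A(\epsilon)$ over the circle. On the circle each diagram is analytic in the momenta, by Lemma 2. That lemma did not require any $P_X^2$ to be nonzero, so collinear configurations are included. ∎

## VII. Two- and three-parton rates at $\mathcal O(\alpha_s)$

This section is an illustration and is not used in the proof. We compute the virtual correction with the covariant rules and the real emission with the light-front rules. Their sum then tests the unitarity of the construction.

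For $f=q(p_1)\bar q(p_2)$, set

$$\bar\alpha=\frac{\alpha_sC_F}{4\pi},\qquad s=2p_1\cdot p_2,\qquad P_i=p_i+\kappa,\qquad \delta_i=P_i^2=2i\Delta p_i^+ .$$

The subtracted self-energy of leg $i$ is $-\bar\alpha\,\gamma\cdot P_i\,[1-\ln(-\delta_i/\mu^2)]$, and the adjacent propagator carries momentum $p_i+2\kappa$. The Dirac equation reduces this insertion to the factor $-\frac12\bar\alpha[1-\ln(-\delta_i/\mu^2)]$. The subtracted vertex correction is

$$-2\bar\alpha\int_{\substack{x,y>0\\x+y<1}}\!\!dx\,dy\left\{\Big(2+\ln\frac{\mathcal D}{\mu^2}\Big)\gamma^\mu+\frac{\gamma\cdot[xP_1+(1-y)P_2]\;\gamma^\mu\;\gamma\cdot[(1-x)P_1+yP_2]}{\mathcal D}\right\}, \tag{22}$$

where $\mathcal D=-xy(P_1+P_2)^2-(1-x-y)(x\delta_1+y\delta_2)$. Both contributions are finite.

Let $r_i=2\Delta p_i^+/s$, $l_i=-\ln r_i$ and $L_i=l_i-i\pi/2$, and drop terms that vanish as $\Delta\to0$. Between the spinors, the numerator in Eq. (22) becomes $-s(1-x)(1-y)\gamma^\mu$. The integrals of $-s/\mathcal D$ with weights $1,\ x,\ y,\ xy$ are $L_1L_2+\pi^2/3,\ L_1,\ L_2,\ \frac12$. Also $\int\ln(\mathcal D/\mu^2)=\frac12\ln(-s/\mu^2)-\frac32$. Adding the two legs gives

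$$\frac{\mathcal A_{q\bar q}}{\mathcal A^{\rm tree}_{q\bar q}}=1-\bar\alpha\Big[2L_1L_2-\tfrac32(L_1+L_2)+\tfrac{2\pi^2}3+1\Big]. \tag{23}$$

The two-parton rate relative to the Born rate is therefore

$$R_2=1-2\bar\alpha\Big[2l_1l_2-\tfrac32(l_1+l_2)+\tfrac{\pi^2}6+1\Big]. \tag{24}$$

For $q\bar qg$, let $y_i=2p_i\cdot p_3/s$, where $s$ is again the squared total mass. In the soft and collinear regions, Eq. (8) replaces the denominators $y_i$ by $y_i+ir_i$, with $r_i$ evaluated on the jet momenta. Elsewhere the Fock result holds as $\Delta\to0$. An expression valid to leading power in all these regions is

$$R_3=2\bar\alpha\int_{\substack{y_1,y_2>0\\y_1+y_2<1}}\!\!dy_1dy_2\left\{{\rm Re}\,\frac{2}{(y_1+ir_1)(y_2-ir_2)}+\frac{(y_2-2)\,y_1}{y_1^2+r_1^2}+\frac{(y_1-2)\,y_2}{y_2^2+r_2^2}\right\}. \tag{25}$$

The first term integrates to $2l_1l_2+\pi^2/6$, and the others to $-\frac32l_1+\frac54$ and $-\frac32l_2+\frac54$. Hence

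$$R_2+R_3=1+3\bar\alpha=1+\frac{\alpha_s}{\pi}\qquad(C_F=4/3). \tag{26}$$

The known total rate is recovered from two separately finite terms.

## VIII. Conclusion and Outlook

We have constructed a unitary coherent state basis in which the renormalized amplitudes for $e^+e^-$ annihilation into massless partons are finite at all orders and all multiplicities. The process $e^+e^-\to q\bar qg$ at $\mathcal O(g^3)$, treated in Ref. [13], is one instance, now with its UV and small-$k^+$ divergences accounted for. The proof uses only standard renormalization theory and gauge invariance, and no counterterms beyond those of QCD are needed.

The result holds for the smooth dressing (4), with the $k^+=0$ prescription of Sec. II B. We make no claim for a sharp cutoff on each vertex, or for other prescriptions at $k^+=0$.

Two extensions remain open. The first is to incoming coloured partons, where the sign property in Eq. (10) is lost. The second is to prove that the squared amplitudes are integrable down to $p_i^+=0$ at every order. That would extend the calculation of Sec. VII to cross sections of arbitrary order without subtraction terms.

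## Appendix A: Proof of Lemma 3

**Mellin–Barnes representation.** Raise the denominator of line $e$ to the power $1+\lambda_e$. This inserts $\alpha_e^{\lambda_e}/\Gamma(1+\lambda_e)$ in Eq. (12). For a set $Y$ of lines, write $\lambda(Y)=\sum_{e\in Y}\lambda_e$.

Split $\mathcal N$ into homogeneous parts and work in one sector. The $\alpha_E$ integral produces the following factor, evaluated at $\alpha_E=1$:

$$\Gamma(\sigma)\Big(\Phi+m^2\sum\alpha\Big)^{-\sigma}=\int\frac{dw}{2\pi i}\,\Gamma(w)\Gamma(\sigma-w)\Big(m^2\sum\alpha\Big)^{-w}\Phi^{w-\sigma}. \tag{A1}$$

Here $\sigma$ is $\lambda(G)+\epsilon L(G)$ plus an integer. For large ${\rm Re}\,\lambda_e$, all integrals converge if ${\rm Re}\,w$ is slightly below ${\rm Re}\,\sigma$.

By Lemma 2, the remaining integral is $\int\prod_jdt_j\,t_j^{b_j-1}F(t)$. The function $F$ is analytic on the closed cube and entire in $w$, $\epsilon$ and $\lambda$. The exponents are

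$$b_j=n_j+\lambda(H_j)+\epsilon L(H_j)+\begin{cases}0,&j<j_*,\\ w-\sigma,&j\ge j_*,\end{cases} \tag{A2}$$

with integers $n_j$. If $L(H_j)=0$, then $\mathcal U$ has no factor of $t_j$, and $n_j\ge j>0$.

Taylor subtraction in the $t_j$ continues this integral meromorphically, with poles at $b_j=0,-1,\dots$. The subtractions introduce only polynomial growth in $w$. Since $|\arg\Phi|\le\pi-\eta$, the $w$ integrand decays exponentially along vertical lines.

**The remainder.** The poles to the right of the contour are those of $\Gamma(\sigma-w)$. The poles to the left are those of $\Gamma(w)$ and, for $j\ge j_*$,

$$w=\lambda(G/H_j)+\epsilon L(G/H_j)+\text{integer}. \tag{A3}$$

A pinch of the contour, or a pole with $j<j_*$, requires $\lambda(Y)+\epsilon L(Y)$ plus an integer to vanish, with $Y=H_j$ or $Y=G$. That integer is positive if $L(Y)=0$. Choose $\rho L(G)\le1/8$. Then no such singularity occurs for $|\epsilon|=\rho$ and sufficiently small $\lambda$, including $\lambda=0$.

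Move the contour to ${\rm Re}\,w=-1/4$. The integral along this line is $\mathcal O(m^{1/2})$, uniformly in $\epsilon$ and $\lambda$. So is the contribution of any pole of $\Gamma(\sigma-w)$ that lies to its left. What remains is a finite sum of residues at left poles near $w=0,1,2,\dots$. These are the terms with $\nu\le0$.

**The residues.** For generic $\lambda$ these poles are simple. Each belongs to a definite set $H$ of lines that joins $v_0$ to all parton vertices, the poles of $\Gamma(w)$ belonging to $H=G$.

For $H=H_j$, the residue is a Taylor coefficient in $t_j$. It is thus a term in the expansion of the integrand when the parameters of $H$ are scaled to zero relative to those of $S=G/H$. The sectors with $H_j=H$ comprise all orderings within $H$ and within $S$. Their sum gives the complete projective integrals over both sets of parameters. The two gamma functions in Eq. (A1) restore the integrals over the two overall scales.

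To identify this expansion, perform the Gaussian integrals over the loops of $H$ first. The result is a polynomial in the soft momenta times the exponential of a quadratic function of them. By Eq. (14), the Gaussian weight of $S$ is centred at $\ell_e=z_e\kappa$, and its width tends to zero as the parameters of $S$ grow. The expansion is therefore the Taylor expansion in $\tilde\ell$ and $m^2$ that defines $I_{G,H}$.

Suppose that $H$ has a second component or an idle bridge. After the expansion, that component or bridge receives only multiples of $\kappa$. Its parameters then occur in homogeneous functions with no exponential factor, and the integral vanishes as a scaleless one. Only admissible $H$ remain.

**The limit $\lambda\to0$.** For admissible $H$, the sector exponents in $I_{G,H}$ are of two kinds.

1. UV exponents of $H$ and $S$, including the two overall scales. Each either depends on $\epsilon$, or belongs to a subdiagram without loops and is positive. Moreover $L(S)\ge1$ for nonempty $S$, because $G$ has no idle bridge.
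2. IR exponents of $H$, which belong to proper subsets $H'\subset H$ that still join $v_0$ to all parton vertices. They contain the term $-\epsilon L(H/H')$. If $L(H/H')$ were zero, the lines of $H$ outside $H'$ would be idle bridges, so this term is present.

The $z_e$ are ratios with denominator $\mathcal U_S$, so they are analytic on each closed sector of $S$. The hard factor is analytic in them by Lemma 2. Each $I_{G,H}$ is therefore regular at $\lambda=0$ on $|\epsilon|=\rho$. Taking this limit gives Eq. (15). ∎
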